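\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\w}{\overline{w}}
\newcommand{\vb}{\overline{v}}
\newcommand{\zb}{\overline{\zeta}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title{Hyperbolicity of the Whitham modulation equations for the regularized Boussinesq equation at arbitrary amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Whitham equations for the regularized Boussinesq approximation of the Fermi-Pasta-Ulam lattice are analyzed at arbitrary wave amplitude. Their characteristic problem is reduced to a symmetric $4\times4$ pencil, whose signature is found using explicit test vectors. For quadratic forces, for cubic forces and waves with four real roots, and for a class of non-polynomial forces that includes the Hertz law, the system is proved to be strictly hyperbolic whenever the force increases over the strain range of the wave. This establishes the property that Hoefer and Vainchtein observed numerically for the force $w+w^3$. Without monotonicity, complex characteristic velocities are shown to occupy at most two intervals of wave speed for each wave shape, and at most one for a quadratic force. For the force $w+w^3$ and the waves with complex roots studied by those authors, each shape is shown to have a single critical amplitude separating complex velocities from strict hyperbolicity.
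\end{abstract}

\section{Introduction}

Slowly modulated wavetrains in the Fermi-Pasta-Ulam (FPU) lattice and in its continuum approximations are described by Whitham's averaged equations \cite{Whitham}. These equations can be used to construct dispersive shock waves only where they are hyperbolic. For the Korteweg-de Vries (KdV) equation, hyperbolicity at all amplitudes is proved using Riemann invariants \cite{Levermore}. For the focusing modified KdV equation, a wave is modulationally stable or unstable according to whether the quartic that defines it has four or two real roots \cite{BJK}. Non-integrable models generally lack Riemann invariants, and their type at finite amplitude is usually found by computation.

One such model is the regularized Boussinesq equation \cite{Rosenau}. Hur and Pandey \cite{HP} proved modulational stability of its sufficiently small waves for a quadratic force. Hoefer and Vainchtein \cite{HV} derived its Whitham system for the force $f(w)=w+\alpha w^2+\beta w^3$ and determined the type analytically in the harmonic and solitary-wave limits. Between these limits their results are numerical. For $f=w+w^3$ their computations suggest strict hyperbolicity whenever all four roots are real. When two roots are complex, they found a non-hyperbolic region that shrinks as the amplitude grows. For $f=w+w^2$ and $f=w-w^3$ they also found regions of complex velocities.

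Here we prove three results that hold at every amplitude.
\begin{enumerate}
\item If all roots are real and $f$ increases over the strain range of the wave, the Whitham system is strictly hyperbolic (Theorem~\ref{th1}). This covers every real-root wave of $w+w^3$. The theorem also applies to non-polynomial forces such as $w^{3/2}$.
\item Without monotonicity, we give a necessary and sufficient condition for complex velocities. For each wave shape they occur on at most two intervals of speed, and on at most one if $f$ is quadratic (Theorem~\ref{th2}).
\item For the complex-root waves of \cite{HV}, the type changes at most once along each family of fixed shape, and the hyperbolic side is that of large amplitude (Theorem~\ref{th3}).
\end{enumerate}

Expressing modulation equations through the Hessian of the action is a known device \cite{BJK,BNR,BMR}. So are the treatment of Whitham characteristics as eigenvalues of a symmetric pencil \cite{BR} and the counting of roots by following the eigenvalue curves of a pencil \cite{KM}. Our contributions are a comparison formula for this Hessian and an identity that turns monotonicity of $f$ into two negative directions of the pencil.

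Section~\ref{sec:prelim} recalls the modulation system. Section~\ref{sec:tw} establishes the required properties of the periodic waves. The theorems are proved in Sec.~\ref{sec:whitham} and then applied to the three polynomial forces. Section~\ref{sec:concl} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Quasicontinuum model}

The model is $u_{tt}-\frac1{12}u_{xxtt}=(f(u_x))_x$, with a smooth force $f=\phi'$. Multiplying $x$, $t$ and $u$ by $\sqrt{12}$ removes the factor $\frac1{12}$ and changes neither the strain $w=u_x$ nor any velocity. We use these variables throughout.

By reflection we may take the wave speed $c$ to be positive, and we write $s=c^2$. At a fixed position the strain in a traveling wave satisfies
\begin{equation}\label{eq:P}
w_t^2=P(w)=2\bigl(E+\mu w-\phi(w)\bigr)+sw^2,\qquad P'=2(\mu+sw-f).
\end{equation}
The constants $A,B$ of \cite{HV} are $2\mu$ and $2E$. A periodic wave oscillates between simple zeros $w_-<w_+$ of $P$. We call $[w_-,w_+]$ its \emph{orbit} and $a=w_+-w_-$ its amplitude, and we factor
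\begin{equation}\label{eq:Omega}
P=p\,\Omega^2,\qquad p=(w-w_-)(w_+-w),\qquad \Omega_\pm=\Omega(w_\pm).
\end{equation}
The function $\Omega$ is smooth and positive near the orbit.

\subsection{Averaged conservation laws}

The period, the action and the average of a function $g$ are
\[
T=2\int_{w_-}^{w_+}\frac{dw}{\sqrt P},\qquad J=2\int_{w_-}^{w_+}\sqrt P\,dw,\qquad
\av g=\frac2T\int_{w_-}^{w_+}\frac{g\,dw}{\sqrt P}.
\]
Put $\w=\av w$, $y=w-\w$, $y_\pm=w_\pm-\w$ and $V=\av{y^2}$. With $\vb$ the mean particle velocity, the Whitham system of \cite[Sec.~4.2]{HV} reads
\begin{equation}\label{eq:W}
\begin{aligned}
\w_t-\vb_x&=0, & \vb_t-(s\w+\mu)_x&=0,\\
(J+c^2TV)_t+(c^3TV)_x&=0, & \Bigl(\frac1{cT}\Bigr)_t+\Bigl(\frac1T\Bigr)_x&=0,
\end{aligned}
\end{equation}
where $x,t$ are now slow variables. The equations in the second row express conservation of wave action and of waves, and the derivation applies to any smooth $f$. We take $(E,\mu,c,\vb)$ as unknowns. The system is called \emph{strictly hyperbolic} at a wave if the Jacobian of its four densities is invertible and its characteristic velocities are real and distinct.

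\subsection{Derivatives of averages}

For a smooth function $g(w)$ that is held fixed as the parameters vary, define
\[
\ell(g)=\frac1T\,\partial_E\bigl(T\av g\bigr).
\]
A variation of $(E,\mu,c)$ changes $P/2$ by the quadratic polynomial $q=\delta E+w\,\delta\mu+cw^2\delta c$. It changes $2\int g\sqrt P\,dw$ by $T\av{gq}$. Differentiating this relation in $E$ gives
\begin{equation}\label{eq:var}
\delta\bigl(T\av g\bigr)=T\ell(gq).
\end{equation}

\begin{lemma}\label{lem:ell}
The functional $\ell$ has the following properties.
\begin{itemize}
\item[(a)] If $g(w_\pm)=0$, then $\ell(g)=-\av{g/P}$.
\item[(b)] $\ell(gP')=-2\av{g'}$ for every $g$.
\item[(c)] Let $F=g/\Omega^3$, and let $F_{\rm lin}$ be the affine function equal to $F$ at $w_\pm$. Then
\[
T\ell(g)=2\int_{w_-}^{w_+}(F_{\rm lin}-F)\,p^{-3/2}\,dw.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) Write $g=\tilde gP$ and replace $E$ by $E+\epsilon$. Then $T\av g$ becomes
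\[
2\int\tilde g\,(P+2\epsilon)^{1/2}dw-4\epsilon\int\tilde g\,(P+2\epsilon)^{-1/2}dw,
\]
with both integrals taken over the new orbit. The derivative at $\epsilon=0$ is $-T\av{\tilde g}$.

(b) Integration by parts gives $2\int g'\sqrt P\,dw=-\frac12T\av{gP'}$. Differentiate in $E$.

(c) By (a) and (b), $\ell(h'P-\frac12hP')=0$ for every $h$. For $h=l\Omega$ with $l$ affine, the argument of $\ell$ equals $(l'p-\frac12lp')\Omega^3$. The choices $l=1$ and $l=w-\frac12(w_-+w_+)$ give $l'p-\frac12lp'=w-\frac12(w_-+w_+)$ and $a^2/4$, respectively. Hence $\ell(F_{\rm lin}\Omega^3)=0$. Now apply (a) to $g-F_{\rm lin}\Omega^3$.
\end{proof}

\section{Traveling Wave Solutions}\label{sec:tw}

\subsection{Two classes of waves}\label{sec:classes}

We consider waves of two kinds.

\medskip\noindent\textbf{Class C.} On the orbit, $f$ is not affine and $\Omega$ is concave. In addition, either $\Omega$ is monotone or $\Omega^2$ is a polynomial of degree at most two.

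\medskip\noindent\textbf{Class N.} The force is cubic with leading coefficient $\beta>0$, and $P$ has two nonreal roots that lie outside the open disc with diameter $[w_-,w_+]$.

\medskip
If $f$ is quadratic or cubic and all roots of $P$ are real, then $\Omega$ is the geometric mean of two positive affine functions, one of which may be constant. Such waves therefore belong to class C. In the complex-root case of \cite{HV}, the real part of the complex roots lies outside the orbit, so those waves belong to class N. Thus the two classes contain all the nonconstant periodic waves of \cite{HV}.

Class C also contains waves of non-polynomial forces. By \eqref{eq:Omega}, $-\Omega^2(w)$ is the divided difference of $P$ at $w_-,w_+,w$. The Hermite-Genocchi formula shows that $\Omega^2(w)+s$ is the average of $f'(\theta_1w_-+\theta_2w_++\theta_3w)$ over the simplex $\theta_j\ge0$, $\sum\theta_j=1$. Hence a wave is in class C whenever $f'$ is nonconstant, monotone and concave on its orbit.

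\subsection{A change of the strain variable}

The symmetry $w\to-w$, $f(w)\to-f(-w)$ preserves both classes and the characteristic velocities. We may therefore assume $\Omega_-\le\Omega_+$. Set
\[
\tau=\frac{w-w_-}{a},\quad L=\Omega_-(1-\tau)+\Omega_+\tau,\quad
\zeta=\frac{\Omega_+\tau-\Omega_-(1-\tau)}{L},\quad
\delta=\frac{\Omega_+-\Omega_-}{\Omega_++\Omega_-}.
\]
The map $w\mapsto\zeta$ takes the orbit onto $[-1,1]$ and its midpoint to $\delta\in[0,1)$. We have
\begin{equation}\label{eq:mob}
\frac{d\zeta}{dw}=\frac{2\Omega_-\Omega_+}{aL^2},\qquad
p=\frac{a^2L^2(1-\zeta^2)}{4\Omega_-\Omega_+},\qquad
L=\frac{2\Omega_-\Omega_+}{(\Omega_-+\Omega_+)(1-\delta\zeta)}.
\end{equation}
Write $\Omega=L\,\Delta(\zeta)$. Averages are then taken with a density proportional to $\Delta^{-1}(1-\zeta^2)^{-1/2}d\zeta$.

Every polynomial of degree at most two can be written as
\[
q=q_0+q_1y+q_2y^2=L^2Q(\zeta),\qquad Q=Q_0+Q_1\zeta+Q_2\zeta^2 .
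\]
Its discriminant $\disc q=q_1^2-4q_0q_2$ equals $(2\Omega_-\Omega_+/a)^2\disc Q$. Lemma~\ref{lem:ell}(c) and \eqref{eq:mob} give
\begin{equation}\label{eq:Lambda}
\ell(q^2)=\frac{8\sqrt{\Omega_-\Omega_+}}{a^2T}\,\Lambda(Q),\qquad
\Lambda(Q)=\int_{-1}^1\frac{(Q^2)_{\rm lin}-Q^2\Delta^{-3}}{(1-\zeta^2)^{3/2}}\,d\zeta,
\end{equation}
where $(Q^2)_{\rm lin}$ is the affine interpolant of $Q^2$ at $\zeta=\pm1$.

If $\Omega^2$ has degree at most two, then $\Omega^2-L^2$ is a multiple of $p$. In that case
\begin{equation}\label{eq:Delta}
\Delta^2=1-d(1-\zeta^2)
\end{equation}
for a constant $d$. Denote the corresponding form $\Lambda$ by $\Lambda_d$.

In class C, concavity gives $\Delta\ge1$. Hence $\Lambda\ge\Lambda_0$, and the inequality is strict for $Q\ne0$ unless $\Delta\equiv1$.

In class N, $\Omega(w)$ is $\sqrt{\beta/2}$ times the distance from $w$ to a complex root. Comparing coefficients of $\tau^2$ in $\Omega^2=L^2\Delta^2$ gives $\frac12\beta a^2=(\Omega_+-\Omega_-)^2+4d\,\Omega_-\Omega_+$. By the law of cosines, $d=\sin^2(\vartheta/2)$, where $\vartheta\le\pi/2$ is the angle subtended by the orbit at that root. Hence $\Lambda=\Lambda_d$ with $0<d\le\frac12$.

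For $0\le d\le\frac12$, parity gives
\begin{equation}\label{eq:Lambdad}
\Lambda_d(Q)=H_0Q_0^2+H_2(Q_1^2+2Q_0Q_2)+H_4Q_2^2,\qquad H_2=H_0+I,\quad H_4=H_2+I_2,
\end{equation}
where
\[
I=\int_{-1}^1\frac{\Delta^{-3}d\zeta}{\sqrt{1-\zeta^2}},\qquad
I_2=\int_{-1}^1\frac{\zeta^2\Delta^{-3}d\zeta}{\sqrt{1-\zeta^2}},\qquad
H_0=\int_{-1}^1\frac{1-\Delta^{-3}}{(1-\zeta^2)^{3/2}}\,d\zeta .
\]
For $d=0$ we have $(H_0,H_2,H_4)=(0,\pi,3\pi/2)$. For $d>0$, the inequality $0<(1-\Delta^3)/(1-\Delta^2)<\frac32$ gives $0<-H_0<\frac32dI\le\frac34I$. Since $\Delta^{-3}$ is nonincreasing in $\zeta^2$, Chebyshev's inequality gives $I_2\le I/2$. In all cases,
\begin{equation}\label{eq:Hineq}
0\le-H_0<3H_2,\qquad H_2<H_4,\qquad I_2\le I/2,\qquad D:=H_2^2-H_0H_4>0 .
\end{equation}
Thus $\Lambda_d$ has two positive eigenvalues and one negative eigenvalue. Its inverse, evaluated on covectors $\varphi$ and $\psi$, is
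\begin{equation}\label{eq:dual}
\Lambda_d^*(\varphi,\psi)=\frac{\varphi_1\psi_1}{H_2}
-\frac{H_4\varphi_0\psi_0-H_2(\varphi_0\psi_2+\varphi_2\psi_0)+H_0\varphi_2\psi_2}{D}.
\end{equation}

\subsection{Positivity properties}

\begin{lemma}\label{lem:mean}
Let $\zb=\zeta(\w)$. In both classes, $0\le\zb\le\delta$. In class N, moreover, $\zb\ge(\sqrt2-1)\delta$.
\end{lemma}

\begin{proof}
Averages in $\tau$ have density proportional to $\Omega^{-1}(\tau(1-\tau))^{-1/2}$. If $\Omega$ is nondecreasing, this gives $\av\tau\le\frac12$ and $\av\tau/\av{1-\tau}\ge\Omega_-/\Omega_+$. These are the two bounds.

Otherwise \eqref{eq:Delta} holds, so $\zeta$ is symmetrically distributed. If $\delta=0$, then $\zeta$ is affine in $w$ and $\zb=0$. If $\delta>0$, then $L(\w)=\av L$ and \eqref{eq:mob} give
\[
\frac1{1-\delta\zb}=\Bigl\langle\frac1{1-\delta\zeta}\Bigr\rangle=\Bigl\langle\frac1{1-\delta^2\zeta^2}\Bigr\rangle .
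\]
Jensen's inequality and $\zeta^2\le1$ yield $\delta\av{\zeta^2}\le\zb\le\delta$. In class N we have $1\le\Delta^{-1}\le\sqrt2$, so $\av{\zeta^2}/\av{1-\zeta^2}\ge1/\sqrt2$. Hence $\av{\zeta^2}\ge\sqrt2-1$.
\end{proof}

\begin{lemma}\label{lem:plane}
Let $\kappa=y_-^2$. In both classes, $\ell(q^2)>0$ for every $q\neq0$ with $q_0=\kappa q_2$.
\end{lemma}

\begin{proof}
This plane is spanned by $(w-w_-)^2$ and $(w-w_*)^2$, where $w_*=2\w-w_-$. By Lemma~\ref{lem:mean}, $w_*$ lies on the orbit and $\gamma=\zeta(w_*)\in[0,1]$. In terms of $Q$, the plane is spanned by $(\zeta+1)^2$ and $(\zeta-\gamma)^2$. It is therefore the kernel of $\varphi=(1,\frac12(\gamma-1),-\gamma)$.

It suffices to show that $\Lambda_d$ is positive on this kernel for $0\le d\le\frac12$. Given the signature of $\Lambda_d$, this is equivalent to $\Lambda_d^*(\varphi,\varphi)<0$. By \eqref{eq:dual},
\[
D\,\Lambda_d^*(\varphi,\varphi)=\frac{(1-\gamma)^2D}{4H_2}-H_4-2\gamma H_2-\gamma^2H_0 .
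\]
This is convex in $\gamma$. By \eqref{eq:Hineq} it is negative at $\gamma=0$, since $D<4H_2H_4$, and at $\gamma=1$, since $H_4+2H_2+H_0>0$.
\end{proof}

\begin{lemma}\label{lem:C0}
In class C there is a constant $C_0>0$, determined by $P$, such that $\ell(q^2)+C_0\disc q\ge0$ for all $q$. The inequality is strict for constant $q\ne0$.
\end{lemma}

\begin{proof}
Use \eqref{eq:Lambda}, $\Lambda\ge\Lambda_0$, and
\[
\Lambda_0(Q)+\tfrac\pi2\disc Q=\tfrac{3\pi}2(Q_1^2+Q_2^2).
\]
Equality for constant $q\neq0$ would force $\Delta\equiv1$ and $Q$ to be constant. Then $L$ and $\Omega$ would be constant, and $f$ would be affine.
\end{proof}

\section{Whitham Modulation Equations}\label{sec:whitham}

\subsection{Symmetric form of the characteristic problem}

Consider a variation of $(E,\mu,c,\vb)$ about a given wave, with $y=w-\w$ frozen at that wave. Expand $q=\delta P/2$ in powers of $y$. Then $q_2=c\,\delta c$ and $q_1=\delta\mu+\w\,\delta s$. By \eqref{eq:var} and $\av y=0$,
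\[
\delta T=T\ell(q),\quad \delta\w=\ell(yq),\quad \delta(TV)=T\ell(y^2q),\quad \delta J=T(q_0+Vq_2).
\]
The variations of flux minus $\lambda$ times density in \eqref{eq:W} are therefore
\begin{align*}
R_1&=-(\delta\vb+\lambda\,\delta\w), & R_3&=-T\bigl[(\lambda-c)\bigl(s\ell(y^2q)+3Vq_2\bigr)+\lambda q_0\bigr],\\
R_2&=-(\lambda\,\delta\vb+s\,\delta\w+q_1), & R_4&=\bigl[(\lambda-c)s\ell(q)+\lambda q_2\bigr]/(c^3T).
\end{align*}
Let $r=-c(\delta\vb+c\,\delta\w)$. The vector $\q=(q_0,q_1,q_2,r)$ is an invertible linear function of the variation, independent of $\lambda$. With $h_j=\ell(y^j)$ and $z=2\lambda/(\lambda-c)$, define
\begin{equation}\label{eq:matrix}
\A_z=\begin{pmatrix}
sh_0&sh_1&sh_2+z/2&0\\
sh_1&sh_2&sh_3&1-z/2\\
sh_2+z/2&sh_3&sh_4+3V&0\\
0&1-z/2&0&z-1
\end{pmatrix}.
\end{equation}
Substitution gives
\[
(\lambda\A_2-c\A_0)\q=(\lambda-c)\A_z\q=\bigl(c^3TR_4,\ -sR_1,\ -R_3/T,\ c(R_2+cR_1)\bigr)^{\mathsf T}.
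\]
Hence the Jacobian of the densities is invertible exactly when $\A_2$ is. The characteristic velocities are
\begin{equation}\label{eq:lambda}
\lambda=\frac{cz}{z-2},\qquad\text{where } z\neq2 \text{ is a root of } \det\A_z=\tfrac1{16}\bigl(z^4-4z^3+\cdots\bigr).
\end{equation}
In particular, the four roots $z_j$ satisfy $\sum z_j=4$.

We use the same letters for symmetric matrices and for their quadratic and bilinear forms. Then $\A_z=\A_0+z\B$, where
\begin{align}
\A_z(\q)&=s\ell(q^2)+3Vq_2^2+zq_0q_2+(z-1)r^2+(2-z)rq_1,\label{eq:A}\\
\B(\q)&=r^2-rq_1+q_0q_2=\tfrac14\bigl[(2r-q_1)^2-\disc q\bigr].\label{eq:B}
\end{align}
Let $e_1(z)\le\dots\le e_4(z)$ be the eigenvalues of $\A_z$. Since $\B$ has signature $(2,2)$, we have $e_2(z)<0<e_3(z)$ for large $|z|$.

For $z<1$, the maximum of \eqref{eq:A} over $r$ is attained where $2(z-1)r+(2-z)q_1=0$. It equals
\begin{equation}\label{eq:R}
\R_z(q)=s\ell(q^2)-\frac z4\disc q+3Vq_2^2+\Bigl(\frac34+\frac1{4(1-z)}\Bigr)q_1^2,
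\end{equation}
and $\A_z$ is congruent to $\R_z\oplus(-1)$.

Two hyperplanes will be used repeatedly. Put
\[
l_1(\q)=2r-q_1,\qquad l_2(\q)=q_0-\kappa q_2 .
\]
Since $\A_2(\q)=s\ell(q^2)+3Vq_2^2+2q_0q_2+r^2$, Lemma~\ref{lem:plane} shows that, in both classes,
\begin{equation}\label{eq:pos2}
\A_2\text{ is positive definite on }\ker l_2 .
\end{equation}
On $\ker l_1$ we have $\A_z=s\ell(q^2)-\frac z4\disc q+3Vq_2^2+\frac34q_1^2$. Lemma~\ref{lem:C0} then shows that, in class C,
\begin{equation}\label{eq:pos0}
\A_{z_0}\text{ is positive definite on }\ker l_1,\qquad z_0=-4C_0s<0 .
\end{equation}

\subsection{Strict hyperbolicity for monotone forces}

On the cone $\C=\{\B=0\}$, the value of $\A_z$ does not depend on $z$.

\begin{lemma}\label{lem:two}
Let $z'<2$, and let $l$ be a linear functional. Suppose that $\A_{z'}$ is positive definite on $\ker l$ and that \eqref{eq:pos2} holds. Suppose also that $\A_0<0$ at two vectors $\q,\q'\in\C$ at which the product $l\,l_2$ has opposite signs. Then $\A_2$ is invertible, and $\det\A_z$ has four real roots satisfying
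\[
z_1<z'<z_2<z_3<2<z_4 .
\]
\end{lemma}

\begin{proof}
We have $e_1(z)<0$ for every $z$, while $e_2(z')>0$ and $e_2(2)>0$. In particular, $\A_2$ is invertible.

Scale the vectors so that $l(\q)=l(\q')=1$. Then $l_2(\q)$ and $l_2(\q')$ have opposite signs. Since $\q-\q'\in\ker l$, we have $\A_{z'}(\q-\q')>0$, and so $\A_{z'}(\q,\q')<0$. Since $\q+\theta\q'\in\ker l_2$ for some $\theta>0$, the same argument gives $\A_2(\q,\q')>0$.

Hence $\A_{z_*}(\q,\q')=0$ for some $z_*\in(z',2)$. The form $\A_{z_*}$ is negative definite on the span of $\q$ and $\q'$, so $e_2(z_*)<0$. Thus $e_2$ alternates in sign at $-\infty,z',z_*,2,+\infty$ and has four distinct zeros.
\end{proof}

We now construct the two vectors. For real $\xi,\eta$, let $\q(\xi,\eta)$ be the vector with $q=(y-\xi)(y-\eta)$ and $r=-\xi$. It lies in $\C$, and
\begin{equation}\label{eq:cone}
\A_0(\q(\xi,\eta))=s\ell(q^2)+3V+\xi^2+2\xi\eta,\qquad l_1=\eta-\xi,\qquad l_2=\xi\eta-\kappa .
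\end{equation}
The sum $3V+\xi^2+2\xi\eta$ is the average of the derivative of $(y-\xi)^2(y-\eta)$. Lemma~\ref{lem:ell}(b) and \eqref{eq:P} therefore give the identity
\begin{equation}\label{eq:key}
\A_0(\q(\xi,\eta))=\ell\Bigl((y-\xi)^2(y-\eta)\bigl[f(w)-\mu-s(\w+\eta)\bigr]\Bigr).
\end{equation}
Define $\eta_\pm$ by $\mu+s(\w+\eta_\pm)=f(w_\pm)$. By \eqref{eq:P} and \eqref{eq:Omega},
\[
\eta_\pm=y_\pm\pm\frac{a\Omega_\pm^2}{2s},\qquad\text{so}\qquad \eta_-<y_-<0<y_+<\eta_+ .
\]
Set $\q_+=\q(y_+,\eta_-)$ and $\q_-=\q(y_-,\eta_+)$. For these vectors the argument of $\ell$ in \eqref{eq:key} vanishes at both ends of the orbit. Lemma~\ref{lem:ell}(a) yields
\begin{equation}\label{eq:neg}
\A_0(\q_\pm)=-\Bigl\langle\frac{(w-w_\pm)^2\,(y-\eta_\mp)\,\bigl(f(w)-f(w_\mp)\bigr)}{P(w)}\Bigr\rangle .
\end{equation}
For nonconstant $f$, it follows that $\A_0(\q_+)<0$ if $f\ge f(w_-)$ on the orbit, and that $\A_0(\q_-)<0$ if $f\le f(w_+)$ on the orbit.

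\begin{theorem}\label{th1}
Consider a wave of class C such that $f(w_-)\le f(w)\le f(w_+)$ on its orbit. Then the system \eqref{eq:W} is strictly hyperbolic at this wave, and
\[
\lambda_1<\lambda_2<\lambda_3<c<\lambda_4,\qquad \lambda_3>0 .
\]
\end{theorem}

\begin{proof}
By \eqref{eq:neg}, $\A_0(\q_\pm)<0$. By \eqref{eq:cone}, $l_2(\q_\pm)<0$ and $l_1(\q_+)<0<l_1(\q_-)$. In view of \eqref{eq:pos2} and \eqref{eq:pos0}, Lemma~\ref{lem:two} applies with $z'=z_0$ and $l=l_1$. The map \eqref{eq:lambda} sends $z_3,z_2,z_1,z_4$ to $\lambda_1,\lambda_2,\lambda_3,\lambda_4$, and $z_1<0$ gives $0<\lambda_3<c$.
\end{proof}

\subsection{Loss of hyperbolicity in class C}

We now fix the function $P$ and vary $s$, so that $f=\mu+sw-P'/2$. The class of the wave, the functional $\ell$, and the quantities $V,l_1,l_2$ do not change. As explained in Sec.~\ref{sec:cases}, for polynomial forces this corresponds to varying the amplitude at fixed elliptic parameters.

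We first need a trace formula. Lemma~\ref{lem:plane} with $q=y$ gives $h_2>0$. Minimizing $\A_2$ over $q_1$ and $r$ leaves the form in $(q_0,q_2)$ with matrix
\[
G=\begin{pmatrix}G_{00}&X\\X&G_{22}\end{pmatrix}
=\begin{pmatrix}s(h_0-h_1^2/h_2)&1+s(h_2-h_1h_3/h_2)\\ 1+s(h_2-h_1h_3/h_2)&s(h_4-h_3^2/h_2)+3V\end{pmatrix}.
\]
Suppose that $e_1(2)<0$. Then $\det\A_2=sh_2\det G<0$, so the number of real roots in $(2,\infty)$, counted with multiplicity, is one or three. Logarithmic differentiation of $\det\A_z$ gives
\begin{equation}\label{eq:trace}
\sum_{j=1}^4\frac1{z_j-2}=-\operatorname{tr}(\A_2^{-1}\B)=-1+\frac X{\det G}.
\end{equation}
If $z_2,z_3,z_4>2$, then $\sum z_j=4$ implies $2-z_1>z_2-2$, and the sum in \eqref{eq:trace} is positive. Consequently,
\begin{equation}\label{eq:one}
\text{if } e_1(2)<0 \text{ and } X>\det G,\text{ there is exactly one root in }(2,\infty).
\end{equation}

\begin{lemma}\label{lem:outer}
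In class C, $\det\A_z$ has exactly one root in $(-\infty,z_0)$. If $e_1(2)<0$, it also has exactly one root in $(2,\infty)$. Roots are counted with multiplicity.
\end{lemma}

\begin{proof}
Let $\A_z\q=0$ with $z<z_0$ and $\q\ne0$. Then $q\ne0$ and $\R_z(q)=0$. Lemma~\ref{lem:C0} and \eqref{eq:R} force $\disc q<0$, so $\B(\q)>0$ by \eqref{eq:B}. Thus $\B$ is positive definite on $\ker\A_z$. By first-order perturbation theory, the multiplicity of the root equals the dimension of this kernel, and that many eigenvalues cross zero upward. The number of negative eigenvalues is two near $-\infty$. At $z_0$ it is one, by \eqref{eq:pos0} and the negative last diagonal entry of \eqref{eq:matrix}. This proves the first assertion.

For the second assertion, \eqref{eq:one} leaves only the case $X<0$. Put $\kappa_0=-y_-y_+$, so that $\kappa\le\kappa_0$ by Lemma~\ref{lem:mean}. The polynomial $-p$ has $(q_0,q_2)=(-\kappa_0,1)$, and $\ell(p^2)<0$ by Lemma~\ref{lem:ell}(a). Together with Lemma~\ref{lem:plane}, this gives
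\[
G(\kappa,1)>3V+2\kappa,\qquad G(-\kappa_0,1)<3V-2\kappa_0 .
\]
Subtraction yields $2X>2+(\kappa_0-\kappa)G_{00}$. Since $X<0$, we obtain $G_{00}<-2/\kappa_0$. The first inequality then gives $G_{22}>3V+2\kappa$.

Because $\Omega$ is positive and concave, $\tau/\Omega$ is nondecreasing. Hence $\av{\tau(\tau-\frac12)}\ge0$, and
\[
2(V+\kappa)=2a^2\av{\tau^2}\ge a^2\av\tau\ge\kappa_0 .
\]
Therefore $\det G<-2-X^2<X$, and \eqref{eq:one} applies.
\end{proof}

Divide $\C$ into the two halves $\C_\pm=\{\q\in\C:\pm l_1l_2\ge0\}$, so that $\q_\pm\in\C_\pm$. Define
\[
M_\pm(s)=\min\{\A_0(\q):\q\in\C_\pm,\ |\q|=1\}.
\]
The sets $\C_\pm$ do not depend on $s$, and $\A_0$ is affine in $s$. Hence $M_\pm$ are continuous and concave.

\begin{theorem}\label{th2}
Fix $P$ in class C, and let $\mathcal U$ be the set of $s>0$ for which \eqref{eq:W} has a nonreal characteristic velocity.
\begin{itemize}
\item[(i)] $s\in\mathcal U$ if and only if $M_+(s)M_-(s)<0$. In that case exactly two velocities are nonreal.
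\item[(ii)] $\mathcal U$ is a union of at most two open intervals. It is bounded away from zero and lies below $\frac12\max_{[w_-,w_+]}P''$.
\item[(iii)] If $f''$ does not change sign on the orbit, then $\mathcal U$ is empty or a single interval. In the latter case, the system is strictly hyperbolic for every $s>0$ outside the closure of $\mathcal U$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) By \eqref{eq:pos2} and \eqref{eq:pos0}, $\A_0>0$ at every nonzero vector of $\C$ with $l_1l_2=0$. If both $M_\pm<0$, Lemma~\ref{lem:two} therefore gives strict hyperbolicity.

If both $M_\pm>0$, we use Finsler's theorem \cite{Finsler}: if $\A_0>0$ on $\{\B=0\}\setminus\{0\}$, then $\A_0+z\B$ is positive definite for some real $z$. All roots of such a pencil are real.

If $M_+M_-=0$, adding a small multiple of the identity to $\A_0$, with a suitable sign, gives one of these two cases and preserves \eqref{eq:pos2} and \eqref{eq:pos0}. Passing to the limit shows that all roots are real.

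Now let $M_+M_-<0$. Then $e_1(z)<0$ for all $z$. We claim that $e_2(z)>0$ on $[z_0,2]$. This holds at the endpoints. If it fails at an interior point $z$, then $\A_z\le0$ on some two-dimensional subspace $\Sigma$. Choose nonzero $\q^1\in\Sigma\cap\ker l_1$ and $\q^2\in\Sigma\cap\ker l_2$. Comparing $\A_z$ with $\A_{z_0}$ and with $\A_2$ shows that
\[
\B(\q^1)<0<\B(\q^2).
\]
The same comparison shows that $l_2(\q^1)\ne0$ and $l_1(\q^2)\ne0$. Hence $\q^1+\theta\q^2\in\C$ for one positive and one negative value of $\theta$. On these two vectors $\A_0\le0$, and $l_1l_2=\theta\,l_1(\q^2)l_2(\q^1)$ takes opposite signs. Thus both $M_\pm\le0$, a contradiction.

So there is no root in $[z_0,2]$. By Lemma~\ref{lem:outer}, exactly two roots are real.

(ii) For $s\ge\frac12\max P''$ we have $f'\ge0$ on the orbit, so $M_\pm<0$ by \eqref{eq:neg}. At $s=0$, \eqref{eq:cone} is negative for $\xi=\pm1$ and $\eta=\mp N$ with $N$ large, and these two vectors lie in different halves of $\C$. Hence $M_\pm<0$ for small $s$ as well.

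By concavity, each set $\{M_\pm\ge0\}$ is empty or a compact interval, and $\{M_\pm>0\}$ is empty or the interior of that interval. By (i),
\[
\mathcal U=\bigl(\{M_+>0\}\setminus\{M_-\ge0\}\bigr)\cup\bigl(\{M_->0\}\setminus\{M_+\ge0\}\bigr).
\]
This set has at most two components.

(iii) Suppose that $f$ is convex. Then $-P'$ is convex, negative at $w_-$ and positive at $w_+$, so its maximum over the orbit is attained at $w_+$. Hence $f\le f(w_+)$ for every $s>0$, and $M_-<0$ by \eqref{eq:neg}. Thus $\mathcal U=\{M_+>0\}$, and the system is strictly hyperbolic wherever $M_+<0$. For concave $f$, the roles of $M_+$ and $M_-$ are exchanged.
\end{proof}

\subsection{Loss of hyperbolicity in class N}

We again fix $P$ and vary $s$. Let $\mathcal S$ be the half-line of values $s>0$ for which $f'\ge0$ on the orbit.

\begin{theorem}\label{th3}
Fix $P$ in class N. There is a number $s_*\in[0,\infty)$ with the following property for $s\in\mathcal S$. If $s<s_*$, the system \eqref{eq:W} is strictly hyperbolic. If $s>s_*$, it has two real and two nonreal characteristic velocities.
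\end{theorem}

\begin{proof}
For $s\in\mathcal S$, \eqref{eq:neg} gives $\A_0(\q_\pm)<0$. With \eqref{eq:pos2}, this shows that $\det\A_2<0$, so there is a real root on each side of $z=2$. We prove that if all four roots are real at some $s\in\mathcal S$, then the system is strictly hyperbolic at every smaller value in $\mathcal S$. We also bound such $s$ from above. The theorem follows by taking $s_*$ to be their supremum, or zero if there are none.

\emph{Step 1: $X>0$.} The matrix $\mathsf H=(h_{i+j})_{i,j=0}^2$ has negative determinant, and $(\mathsf H^{-1})_{02}=(h_1h_3-h_2^2)/\det\mathsf H$. It suffices to show that $(\mathsf H^{-1})_{02}>0$.

In terms of $Q$, the functionals $q_0$ and $q_2$ are positive multiples of $\varphi=(1,\zb,\zb^2)$ and $\psi=(\delta^2,\delta,1)$. Formulas \eqref{eq:Lambdad} and \eqref{eq:dual} give
\[
D\,\Lambda_d^*(\varphi,\psi)=H_2(1-\delta^2)(1-\zb^2)+\frac D{H_2}\,\delta\zb+I\zb^2-I_2\delta^2 .
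\]
The first term is positive. By \eqref{eq:Hineq}, $D/H_2\ge H_2-H_0=I$ and $I_2\le I/2$. By Lemma~\ref{lem:mean}, the remaining terms sum to at least $I\delta^2(2-\sqrt2-\frac12)\ge0$.

\emph{Step 2: if all roots are real, one of them is negative.} By Step 1, the sum in \eqref{eq:trace} is less than $-1$. By \eqref{eq:one}, exactly one root, $z_4$, exceeds $2$. Suppose that the others are nonnegative, and put $x_j=z_j/2$ and $S=x_1+x_2+x_3$. Then $x_4=2-S>1$, so $S<1$. Since $1/(1-x_j)\le1+x_j/(1-S)$ for $j\le3$,
\[
\sum_{j=1}^4\frac1{z_j-2}=\frac12\Bigl[\frac1{1-S}-\sum_{j=1}^3\frac1{1-x_j}\Bigr]\ge-1 .
\]
This is a contradiction, so there is a root $z_1<0$.

\emph{Step 3: $\R_{z_1}\ge0$, and $\R_{z_1}(1)>0$.} Up to a positive factor, the form $s\ell(q^2)-\frac14z_1\disc q$ equals
\[
(H_2+b)Q_1^2+H_0Q_0^2+2(H_2-2b)Q_0Q_2+H_4Q_2^2
\]
for some $b>0$. Since $H_0<0<H_4$, it is nondegenerate with two positive eigenvalues. The form $\R_{z_1}$ dominates it and is singular, so $\R_{z_1}\ge0$. The two forms differ only by terms in $q_1^2$ and $q_2^2$. Hence the constant polynomial $1$ is not in the kernel of $\R_{z_1}$, and $\R_{z_1}(1)>0$.

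\emph{Step 4: smaller values of $s$.} Let $0<\theta<1$ with $\theta s\in\mathcal S$, and put $z'=\theta z_1<0$. Displaying the dependence on $s$, we obtain from \eqref{eq:R}
\[
\R^{\theta s}_{z'}(q)\ge\theta\,\R^{s}_{z_1}(q)+(1-\theta)\bigl(3Vq_2^2+\tfrac34q_1^2\bigr).
\]
By Step 3, the right side is positive for $q\neq0$. Thus, at the parameter value $\theta s$, the form $\A_{z'}$ is positive definite on the kernel of $l=2(z'-1)r+(2-z')q_1$.

We have $l(\q(\xi,\eta))=-z'\xi-(2-z')\eta$, which is positive at $\q_+$ and negative at $\q_-$. Since $l_2(\q_\pm)<0$, Lemma~\ref{lem:two} gives strict hyperbolicity at $\theta s$.

\emph{Step 5: the upper bound.} Take $q=L^2$, for which $Q=1$. Then $\disc q=0$, and $\ell(L^4)<0$ because $H_0<0$. The inequality $\R_{z_1}(q)\ge0$ with $z_1<0$ gives
\[
s\le\frac{q_1^2+3Vq_2^2}{|\ell(L^4)|}.
\]
The right side depends only on $P$.
\end{proof}

\subsection{Application to specific forces}\label{sec:cases}

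Write $P(w)=a^2\varpi^2\hat P(\tau)$ with a constant $\varpi>0$. In the variables $(q_0,aq_1,a^2q_2,ar)$, the form $a^2\A_z$ depends only on $\hat P$ and $s/\varpi^2$. Hence the type of the system is determined by the shape $\hat P$ and the scaled speed $s/\varpi^2$.

For $f=w+w^2$, the shape is fixed by the elliptic parameter $m$, and $\varpi^2=a$. For $f=w\pm w^3$, it is fixed by the parameters $(n,m)$ or $(n_r,n_i)$ of \cite{HV}, and $\varpi^2=a^2$. In the cubic cases $c^2/a^2-1/a^2$ depends only on the shape, so the scaled speed is strictly decreasing in $a$. All statements below refer to waves with $c^2>0$.

\subsubsection{Quadratic nonlinearity: $(\alpha,\beta)=(1,0)$}

Let $w_1<w_2<w_3$ be the roots of $P$. The orbit is $[w_2,w_3]$, and $m=(w_3-w_2)/(w_3-w_1)$. Theorem~\ref{th1} gives strict hyperbolicity whenever $f'(w_2)\ge0$, that is, whenever the minimum strain is at least $-\frac12$. Since
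\[
f'(w_2)=c^2+\tfrac23(w_3-w_1)(1-2m),
\]
this includes every wave with $m\le\frac12$, regardless of its amplitude and mean.

For each $m>\frac12$, Theorem~\ref{th2} shows that complex velocities occur on at most one interval of $c^2/a$. The difference $c^2/a-(1+2\w)/a$ depends only on $m$. Hence they occur on at most one interval of amplitudes at fixed $m$ and $\w>-\frac12$, and on at most one interval of means at fixed $m$ and $a$.

\subsubsection{Cubic nonlinearity with $(\alpha,\beta)=(0,1)$}

Here $f$ is increasing. By Theorem~\ref{th1}, the system is strictly hyperbolic at every periodic wave with four real roots, including the trigonometric waves with a double root off the orbit. This proves the statement suggested by the computations in \cite[Sec.~4.4.2]{HV}. The same conclusion holds for any $\beta>0$ with $\beta\ge\alpha^2/3$.

For the complex-root waves of \cite{HV}, Theorem~\ref{th3} gives a critical amplitude $a_*(n_r,n_i)\in(0,\infty]$. Two velocities are nonreal for $a<a_*$, and the system is strictly hyperbolic for $a>a_*$. Thus a shape that is hyperbolic at one amplitude remains so at all larger amplitudes for which the wave exists.

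\subsubsection{Cubic nonlinearity with $(\alpha,\beta)=(0,-1)$}

By Theorem~\ref{th1}, the system is strictly hyperbolic at every periodic wave whose strain remains in $|w|\le1/\sqrt3$. By Theorem~\ref{th2}, complex velocities occur on at most two intervals of amplitude for each $(n,m)$. They occur on at most one if the strain does not change sign.

\subsubsection{Non-polynomial forces}

By Sec.~\ref{sec:classes} and Theorem~\ref{th1}, the system is strictly hyperbolic at every periodic wave on whose orbit $f'$ is nonnegative, nonconstant, monotone and concave. This includes all waves of positive strain for $f=w^\nu$ and $f=w+w^\nu$ with $1<\nu\le2$. The Hertz law is the case $f=w^{3/2}$.

\section{Concluding remarks}\label{sec:concl}

For real-root waves of a quadratic or cubic force, the Whitham system can lose hyperbolicity only if the wave reaches strains where $f'<0$. This extends to all amplitudes the condition $f'(\w)>0$ found in the harmonic and solitary-wave limits in \cite{HV}. For complex-root waves, hyperbolicity is lost even when $f$ is increasing, and Theorem~\ref{th3} shows that this happens at a single threshold for each shape.

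Several questions are not settled here. Theorem~\ref{th2} allows the set $\mathcal U$ to be empty, and we have not derived the value $m\approx0.83$ at which it first appears in the quadratic computations of \cite{HV}. We have not treated genuine nonlinearity. Waves whose complex roots lie inside the disc in the definition of class N, which are also outside the range studied in \cite{HV}, satisfy \eqref{eq:lambda} but are not classified. Finally, our results concern the modulation system only. They do not exclude the short-wavelength instabilities of the Boussinesq equation described in \cite{BHW,HV}.

\end{document}
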